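\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\PP{\mathbb P}
\def\SS{\mathfrak S}
\def\A{\mathcal A}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\H{\mathcal H}
\def\K{\mathcal K}
\def\Q{\mathcal Q}
\def\Ent{\operatorname{Ent}}
\def\tr{\operatorname{tr}}
\def\dist{\operatorname{dist}}
\def\eps{\varepsilon}
\setlist[enumerate]{label={\rm(\roman*)}}

\title[Foldings of the triangular lattice]{A variational principle for foldings and four-colourings of the triangular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A large deviation principle is proved for the two-component height function of Baxter's three-colouring model, that is, for random foldings or four-colourings of the triangular lattice. The rate function is given by the integral of a local entropy. The set of slopes on which this entropy is finite is computed: it is cut out by six quadratic inequalities and is not convex. We deduce a variational principle for colourings with a prescribed boundary profile.
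\end{abstract}
\maketitle

\section{Introduction and main results}

Let $d_1,d_2,d_3\in\RR^2$ be unit vectors with sum zero. They generate the triangular lattice $\Lambda$, and $\SS$ denotes the group of the six linear isometries which permute them. Area is normalized so that a lattice triangle has area $1/2$. Let $D$ be a connected union of closed lattice triangles. A \emph{folding} of $D$ is a continuous map $f:D\to\RR^2$ which is affine on each triangle, with gradient in $\SS$. Give the edge from $x$ to $x+d_j$ the colour $a$ when
\[
f(x+d_j)-f(x)=d_a .
\]
The three edges of each triangle then have different colours. If $D$ is simply connected, every such colouring comes from a folding, unique up to an additive constant. These are the proper three-edge-colourings of the dual hexagonal lattice, and each corresponds to four proper four-colourings of the vertices of $D$. The model was introduced by Baxter \cite{Bax}. For its interpretation by foldings see \cite{KJ,DG1,DG2}, and for the role of $f$ as a height function see \cite{HR,KH}. We are concerned with the macroscopic shape of a random folding.

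For scalar height functions the shape is governed by a variational principle, proved by Cohn, Kenyon and Propp \cite{CKP} for dominoes and extended widely in \cite{She,LT}. Sheffield \cite[\S10.4.2]{She} asked for the variational principle and the large deviation principle in tiling problems whose height function has more than one component. The scalar proofs glue configurations by means of maxima, minima and Lipschitz extensions. The closest results beyond the scalar case rely on a Kirszbraun property of the target \cite{MT,CPT}, on the absence of hard constraints \cite{KL}, or on Hall's matching theorem \cite{CSW}. None of them applies to foldings. In fact we shall see that the admissible slopes form a nonconvex set, so they cannot be described by Lipschitz conditions. In this paper we prove both principles for Baxter's model.

\subsection{Main results}
Let $\Omega\subset\RR^2$ be a bounded open convex set containing $0$. Let $D_n$ be the union of the closed lattice triangles meeting $n\Omega$, and let $\F_n$ be the set of foldings of $D_n$ with $f(0)=0$. The rescaled map $f^{(n)}(x)=f(nx)/n$ belongs to
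\[
X=\{u:\overline\Omega\to\RR^2:\ u\text{ is $1$-Lipschitz},\ u(0)=0\},
\]
which is compact for the uniform norm.

A \emph{crease} of $f$ is an edge shared by two triangles on which $\nabla f$ takes different values, and $c(f)$ is the number of creases. Fix $\beta\in\RR$, the bending rigidity of \cite{DG2}. For a finite set $\G$ of foldings put
\[
Z(\G)=\sum_{f\in\G}e^{-\beta c(f)},
\]
and let $\PP_n(\G)=Z(\G)/Z(\F_n)$ for $\G\subset\F_n$. Uniform colourings correspond to $\beta=0$. Throughout, $C$ denotes constants depending only on $\Omega$ and $\beta$, and $|A|$ is the operator norm of a matrix $A$.

For $A\in\RR^{2\times2}$ and $\pi\in\SS$ set
\[
q(A)=1+2\tr A+\det A,\qquad \rho_\pi(A)=\tfrac16\,q(A\pi^{-1}),
\]
\[
\K=\{A\in\RR^{2\times2}:\rho_\pi(A)\ge0\text{ for all }\pi\in\SS\}.
\]
Let $\A$ be the closure in $X$ of the set of maps $u\in X\cap C^1(\overline\Omega;\RR^2)$ with $\nabla u\in\K$ everywhere.

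Let $R_r=\{x_1d_1+x_2d_2:|x_1|,|x_2|\le r\}$. For an integer $r\ge1$, denote by $\F(A,\delta,r)$ the set of foldings $f$ of $R_r$ with $f(0)=0$ and $|f(x)-Ax|\le\delta r$ on $R_r$. Define the \emph{local entropy}
\begin{equation}\label{sigma}
\sigma(A)=\inf_{\delta>0}\ \limsup_{r\to\infty}\frac{\log Z(\F(A,\delta,r))}{|R_r|},
\end{equation}
and, for $u\in X$,
\[
\Ent(u)=\begin{cases}\displaystyle\int_\Omega\sigma(\nabla u(x))\,dx&\text{if }u\in\A,\\ -\infty&\text{otherwise.}\end{cases}
\]
Finally let $\F_n(u,\kappa)=\{f\in\F_n:\|f^{(n)}-u\|_\infty<\kappa\}$.

\begin{theorem}\label{ldp}
For every $u\in X$,
\begin{equation}\label{local}
\lim_{\kappa\to0}\liminf_{n\to\infty}\frac{\log Z(\F_n(u,\kappa))}{n^2}
=\lim_{\kappa\to0}\limsup_{n\to\infty}\frac{\log Z(\F_n(u,\kappa))}{n^2}=\Ent(u).
\end{equation}
Consequently $\Ent$ is upper semicontinuous and $n^{-2}\log Z(\F_n)\to\max_X\Ent$. The laws of $f^{(n)}$ under $\PP_n$ satisfy the large deviation principle in $X$, with speed $n^2$ and rate function $\max_X\Ent-\Ent$.
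\end{theorem}

A folding of the plane is \emph{periodic} if its gradient is invariant under a sublattice of finite index. Its \emph{slope} is its mean gradient.

\begin{theorem}\label{tension}
\begin{enumerate}
\item The slopes of periodic foldings form a dense subset of $\K$. The set $\K$ is compact, star-shaped about $0$, and not convex.
\item The function $\sigma$ is upper semicontinuous, bounded on $\K$, and equal to $-\infty$ outside $\K$.
\item The value of \eqref{sigma} is unchanged if $\limsup$ is replaced by $\liminf$.
\end{enumerate}
\end{theorem}

The slope of a periodic folding records the normalized winding numbers of a colouring of a torus. C\'epas and Akhmetiev \cite{CA} expressed the total chirality as a quadratic function of these numbers, and observed that the obvious linear constraints on them are not sufficient for a colouring to exist. Item (i) gives all the asymptotic constraints.

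\begin{remark}
We do not prove that $\Ent$ has a unique maximizer, and we do not treat arbitrary exact boundary colourings (see Section \ref{appl} for what is obtained). Every $u\in\A$ satisfies $\nabla u\in\K$ a.e. We do not know whether the converse holds, and the proofs do not need it.
\end{remark}

The lower bounds in both theorems rest on the following gluing result. It assembles independent foldings of small cells, with no matching condition along their sides.

\begin{theorem}\label{glue}
There are $C$ and $\eps_0\in(0,1/3)$, depending only on $\Omega$ and $\beta$, with the following property. For each $\eps\in(0,\eps_0)$ there exist $\delta>0$, an integer $r_0$ and, for every integer $r\ge r_0$, a tiling $\Q_r$ of the plane by $\Lambda$-translates of $R_r$, such that the following holds for all $n\ge r/\eps^2$.

Let $v:(1+\eps)n\Omega\to\RR^2$ be $1$-Lipschitz with $v(0)=0$. For each cell $Q\in\Q_r$ contained in $(1+\eps)n\Omega$, let $\G_Q$ be a nonempty set of foldings $g$ of $Q$ with $|g-v|\le\delta r$ on $Q$, no two of which differ by a constant. Then
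\[
\log Z\big(\{f\in\F_n:|f-v|\le C\eps n\text{ on }n\Omega\}\big)\ \ge\ \sum_Q\log Z(\G_Q)-C\eps\log(1/\eps)\,n^2 .
\]
\end{theorem}

The proof begins by moving the configurations slightly into the interior of the constraint. This device is known in the homogenization of integrals with bounded convex gradient constraints \cite{CDA,AHM}, where one uses the dilations $u\mapsto tu$. Dilations do not preserve the lattice, so we compose instead with a folding that has few creases. After this contraction, all three colours occur at bounded intervals along every lattice line. Two nearby words with this property can be sorted into each other, and the sorting is itself a folding of a thin strip.

\subsection{Organization of the paper}
Section \ref{appl} applies Theorem \ref{ldp} to boundary value problems. Section \ref{slopes} describes $\K$ and $\A$, and contains the proof of Theorem \ref{tension}(i). In Section \ref{proofs} we deduce the rest of Theorem \ref{tension}, and then Theorem \ref{ldp}, from Theorem \ref{glue}. The latter is proved in Section \ref{walls}, independently of Sections \ref{appl} and \ref{proofs}.

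\section{Limit shapes with a prescribed boundary profile}\label{appl}

Let $\varphi$ be the restriction to $\partial\Omega$ of an element of $\A$. For $u\in X$ put
\[
\omega(u)=\min_{b\in\RR^2}\ \max_{\partial\Omega}|u-\varphi-b|,
\qquad m=\max\{\Ent(u):\omega(u)=0\}.
\]
Let $\mathcal M$ be the compact set on which this maximum is attained. A \emph{boundary colouring} is a colouring of the edges of those triangles of $D_n$ which meet $\partial(n\Omega)$.

\begin{theorem}
There is a sequence $\kappa_n\to0$ such that the sets $\H_n=\{f\in\F_n:\omega(f^{(n)})\le\kappa_n\}$ satisfy:
\begin{enumerate}
\item $n^{-2}\log Z(\H_n)\to m$;
\item for each $\kappa>0$ there is $c>0$ such that, for large $n$,
\[
\PP_n\big(\dist(f^{(n)},\mathcal M)\ge\kappa\mid\H_n\big)\le e^{-cn^2}.
\]
\end{enumerate}
The same holds for any larger sequence tending to $0$. Moreover there are boundary colourings $b_n$ such that the set of foldings extending $b_n$ is contained in $\H_n$ and also satisfies {\rm(i)} and {\rm(ii)}.
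\end{theorem}

\begin{proof}
For fixed $\kappa>0$, Theorem \ref{ldp} gives $\liminf n^{-2}\log Z(\{\omega(f^{(n)})<\kappa\})\ge m$. Hence $\liminf n^{-2}\log Z(\H_n)\ge m$ if $\kappa_n\to0$ slowly enough. For a closed set $Y\subset X$, Theorem \ref{ldp}, compactness and upper semicontinuity give
\[
\limsup_{n\to\infty}\frac{\log Z(\{f\in\H_n:f^{(n)}\in Y\})}{n^2}
\le\inf_{\kappa>0}\ \max_{Y\cap\{\omega\le\kappa\}}\Ent=\max_{Y\cap\{\omega=0\}}\Ent .
\]
Taking $Y=X$ proves (i), and taking $Y=\{\dist(\cdot,\mathcal M)\ge\kappa\}$ proves (ii).

There are at most $e^{Cn}$ boundary colourings, and each determines $\omega(f^{(n)})$. So one of them carries at least the fraction $e^{-Cn}$ of $Z(\H_n)$, and the same argument applies to it.
\end{proof}

\begin{remark}
A limit shape also determines the local frequencies of the six colourings of a triangle. If $f_n^{(n)}\to u$, then by Lemma \ref{algebra}(iv) the indicator of $\{\nabla f_n^{(n)}=\pi\}$ converges weakly$^*$ to $\rho_\pi(\nabla u)$.
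\end{remark}

\section{Admissible slopes}\label{slopes}

Let $S_j\in\SS$ be the reflection fixing $d_j$, and put $P_j(s)=(1-s)I+sS_j$. We write $e_2(x)=x_1x_2+x_1x_3+x_2x_3$.

\begin{lemma}\label{algebra}
\begin{enumerate}
\item For $\pi,\pi'\in\SS$, $\rho_\pi(\pi')$ equals $1$ if $\pi=\pi'$ and $0$ otherwise. For every $A$,
\[
\sum_\pi\rho_\pi(A)=1,\qquad\sum_\pi\rho_\pi(A)\,\pi=A,\qquad\sum_\pi\rho_\pi(A)\det\pi=\det A .
\]
In particular $\K$ is a compact subset of the convex hull of $\SS$.
\item If $x$ and $y$ are the triples of the numbers $\rho_\pi(A)$ over the rotations and over the reflections, then $e_2(x)=e_2(y)$.
\item $\K$ is invariant under left multiplication by $\SS$. It contains $P_j(s)$ for $s\in[0,1]$, and every matrix of norm at most $1/10$. For $A\in\K$ and $t\in[0,1]$ we have $6\rho_\pi(tA)\ge(1-t)^2$. The set $\K$ is not convex.
\item If equi-Lipschitz maps $u_k$ converge uniformly to $u$, then $\rho_\pi(\nabla u_k)\to\rho_\pi(\nabla u)$ weakly$^*$ in $L^\infty$. In particular $\nabla u\in\K$ a.e.\ when $\nabla u_k\in\K$ a.e.
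\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $q(I)=6$, and $q$ vanishes at the other five elements of $\SS$. The $\rho_\pi$ lie in the six-dimensional space spanned by $1$, the entries of $A$ and $\det A$. They are therefore a basis of it, and every $\phi$ in this space equals $\sum_\pi\phi(\pi)\rho_\pi$.

(ii) Identify $\RR^2$ with $\mathbb C$ so that $d_1=1$, and let $\zeta=e^{2\pi i/3}$. By (i), after ordering $x$ and $y$, the map $A$ is $z\mapsto(\sum x_j\zeta^j)z+(\sum y_j\zeta^j)\bar z$. Hence
\[
\det A=\Big(\sum x_j\Big)^2-3e_2(x)-\Big(\sum y_j\Big)^2+3e_2(y).
\]
Compare this with $\sum x_j+\sum y_j=1$ and $\sum x_j-\sum y_j=\det A$.

(iii) Since $q$ is invariant under conjugation, $\rho_{\pi'\pi}(\pi'A)=\rho_\pi(A)$. Each $\rho_\pi$ is affine on $[I,S_j]$, because $I-S_j$ has rank one. If $|A|\le1/10$ then $q(A\pi^{-1})\ge1-4/10-1/100$. The bound on $\rho_\pi(tA)$ follows from $|\det A|\le1$ and the identity
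\[
q(tB)=(1-t)(1-t\det B)+t\,q(B).
\]
If $R\in\SS$ is a rotation of order three, then $q(\frac12(I+R)R)=q(-\frac12I)<0$. So the midpoint of $I$ and $R$ is not in $\K$.

(iv) This is the classical fact that $\nabla u_k$ and $\det\nabla u_k$ converge weakly$^*$ to $\nabla u$ and $\det\nabla u$; see \cite{Ball}.
\end{proof}

If $f$ is periodic with slope $A$, then $f(x)-Ax$ is periodic, hence bounded. By (i) and (iv), $\rho_\pi(A)$ is the proportion of triangles on which $\nabla f=\pi$. In particular $A\in\K$.

A folding with $f(0)=0$ maps lattice triangles onto lattice triangles. Such foldings can therefore be composed, and a composition of periodic ones is periodic, with slope the product of the slopes.

For rational $s\in[0,1]$, choose periodically a proportion $s$ of the strips between consecutive lattice lines parallel to $d_j$. The map with gradient $S_j$ on these strips and $I$ elsewhere is a periodic folding of slope $P_j(s)$. We call it a \emph{pleat}.

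\begin{proposition}\label{dense}
The slopes of periodic foldings are dense in $\K$.
\end{proposition}

The pattern used in the proof is a twist tessellation of origami \cite{Lang}. It is also the puzzle associated with a periodic honeycomb in \cite{KTW}.

\begin{proof}
Let $\K_0$ be the closure of the set of slopes. It is stable under products, and it contains $\SS$ and all $P_j(s)$, $s\in[0,1]$. In particular it contains $0=\lim_k(P_1(\frac12)P_2(\frac12))^k$.

\emph{Step 1: a family of periodic foldings.} Let $a_1,a_2,a_3,m$ be positive integers. Start from the tiling of the plane in which a hexagon, a square, a triangle and a square meet, in this order, at every vertex. Change its faces as follows.
\begin{itemize}
\item Each hexagon becomes the equiangular hexagon with sides $a_1,a_2,a_3,a_1,a_2,a_3$, labelled in the same way in all hexagons.
\item Each triangle becomes equilateral, with side $m$.
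\item Each square becomes a parallelogram with sides $a_j$ and $m$ and angles $60^\circ$ and $120^\circ$. Going counterclockwise around it, the sides shared with hexagons start at the acute corners.
\end{itemize}
At each vertex the two parallelograms contribute one acute and one obtuse angle, so the total angle is $360^\circ$. The resulting surface is flat, complete and simply connected. It is therefore the plane, tiled periodically. The edges have integer lengths and meet at multiples of $60^\circ$. After a rotation, a translation and a relabelling, they lie on lattice lines and the sides of length $a_j$ are parallel to $d_j$.

In a parallelogram with sides parallel to $d_j$ and $d_{j'}$, the latter being the sides of length $m$, the oriented angle between these two lines is always the same. So $R=S_jS_{j'}$ is one fixed rotation of order three. Assign $I$ to the hexagons, $S_j$ to these parallelograms and $R$ to the triangles. The matrices of adjacent faces agree on the direction of the common edge, so they form the gradient of a periodic folding.

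A period contains one hexagon, three parallelograms of areas $a_jm$, and two triangles of total area $m^2$. Hence the slope satisfies
\begin{equation}\label{twist}
\rho_{R^{-1}}=0,\qquad \rho_{S_j}/\rho_R=a_j/m\quad(j=1,2,3).
\end{equation}

\emph{Step 2: matrices $A\in\K$ with some $\rho_\pi(A)=0$.} Multiplying on the left by an element of $\SS$, we may assume that $\rho_{R^{-1}}(A)=0$. By Lemma \ref{algebra}(ii), $\rho_I\rho_R=e_2(\rho_{S_1},\rho_{S_2},\rho_{S_3})$.

If $\rho_R=0$, at most one $\rho_{S_j}$ is nonzero, and $A$ is some $P_j(s)$. If $\rho_R>0$, this relation and Lemma \ref{algebra}(i) express $A$ as a continuous function of the three ratios $\rho_{S_j}/\rho_R$. By \eqref{twist}, a dense set of ratios is attained. In both cases $A\in\K_0$.

\emph{Step 3: general $A\in\K\setminus\{0\}$.} Choose $j$ such that $A$ does not vanish on $d_j^\perp$. Then $|AP_j(s)^{-1}|\to\infty$ as $s\uparrow1/2$. Let $s\in[0,1/2)$ be the largest value for which $A'=AP_j(s)^{-1}$ belongs to $\K$. Some $\rho_\pi(A')$ vanishes, so $A'\in\K_0$ and $A=A'P_j(s)\in\K_0$.
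\end{proof}

Together with Lemma \ref{algebra}, this proves Theorem \ref{tension}(i). We next show that foldings can be smoothed inside $\K$.

\begin{lemma}\label{smooth}
For $n\ge2$ and $f\in\F_n$ there is $u\in\A$ with $\|f^{(n)}-u\|_\infty\le C/n$.
\end{lemma}

\begin{proof}
Put $t=1-1/n$. By Lemma \ref{algebra}(iii) there is $\kappa>0$ such that $\K$ contains every matrix within $2\kappa$ of $t\K$. For $h_0$ small there is a smooth $\psi:\RR^2\to[\frac1{10},1]$ such that $\psi=\frac1{10}$ on $B(0,h_0)$, $\psi=1$ outside $B(0,\frac14)$, and $|\nabla\psi(x)|\le\kappa/|x|$.

Let $f_h$ be a mollification of $f$ at a scale $h<h_0/4$, so small that $f_h$ is defined near $tn\overline\Omega$. There we set
\[
w(x)=t\big(f(a)+\psi(x-a)(f_h(x)-f(a))\big)\quad\text{if }|x-a|<\tfrac14,\ a\in\Lambda,
\]
and $w=tf_h$ elsewhere. Here $x$ and $a$ lie in a common triangle of $D_n$, so $|f_h(x)-f(a)|\le h+|x-a|$.

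If $|x-a|\le h_0$, then $|\nabla w(x)|\le1/10$. If $x$ is at distance more than $h_0$ from $\Lambda$, then $B(x,h)$ meets at most two triangles, which share an edge. So $\nabla f_h(x)$ has the form $\pi P_j(s)$ and lies in $\K$. As $\K$ is star-shaped, $\nabla w(x)$ is within $2\kappa$ of $t\K$.

Thus $\nabla w\in\K$ everywhere, and $|w-f|\le C$. Take $u(x)=(w(tnx)-w(0))/(tn)$.
\end{proof}

\section{Proof of Theorems \ref{ldp} and \ref{tension}}\label{proofs}

We shall use repeatedly that a folding is determined by its gradient up to a constant, and that changing the gradient on $k$ triangles changes $c(f)$ by at most $3k$. In particular, if $\G$ is a nonempty set of foldings of a translate of $R_r$, no two differing by a constant, then
\begin{equation}\label{crude}
|\log Z(\G)|\le C|R_r| .
\end{equation}

\subsection{Proof of Theorem \ref{tension}(ii) and (iii)}
Since $|x|\le2r$ on $R_r$,
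\begin{equation}\label{incl}
\F(A',\delta,r)\subset\F(A,\delta+2|A-A'|,r).
\end{equation}
This gives upper semicontinuity. If $\sigma(A)>-\infty$, then $x\mapsto Ax$ is a uniform limit of rescaled foldings, and $A\in\K$ by Lemma \ref{algebra}(iv). If $A\in\K$, Proposition \ref{dense} shows that $\F(A,\delta,r)\ne\emptyset$ for every $\delta>0$ and all large $r$. Then $|\sigma(A)|\le C$ by \eqref{crude}. This proves (ii).

For (iii), let $A\in\K$. We apply Theorem \ref{glue} with $\Omega$ the interior of $R_1$ and $v(x)=Ax$. Given $\eps$, fix $r\ge r_0$ such that $\log Z(\F(A,\delta,r))\ge|R_r|(\sigma(A)-\eps)$. For $Q=R_r+z$ take
\[
\G_Q=\{Az+g(\cdot-z):g\in\F(A,\delta,r)\}.
\]
The cells have total area $|R_n|(1+O(\eps))$. Hence, for all $n\ge r/\eps^2$,
\[
\log Z(\F(A,C\eps,n))\ge|R_n|\,\sigma(A)-C\eps\log(1/\eps)\,n^2 .
\]
Letting $n\to\infty$ and then $\eps\to0$ gives (iii).\hfill$\square$

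\medskip
We shall need a uniform version of this bound.

\begin{lemma}\label{uniform}
Let $\delta,\eps>0$. For all sufficiently large $r$ and all $A\in\K$,
\[
\log Z(\F(A,\delta,r))\ge|R_r|(\sigma(A)-\eps).
\]
\end{lemma}

\begin{proof}
Cover $\K$ by finitely many balls, with centres $A_i\in\K$ and radii at most $\delta/4$, on which $\sigma\le\sigma(A_i)+\eps/2$. Apply Theorem \ref{tension}(iii) to the sets $\F(A_i,\delta/2,r)$, and use \eqref{incl}.
\end{proof}

\subsection{The upper bound in \eqref{local}}
If $u\notin\A$, Lemma \ref{smooth} shows that $\F_n(u,\kappa)$ is empty for small $\kappa$ and large $n$.

Let $u\in\A$ and $\eps>0$. Then $\nabla u\in\K$ a.e., so $\sigma(\nabla u)$ is bounded and measurable. Let $x$ be a point of differentiability of $u$ which is a Lebesgue point of $\sigma(\nabla u)$, and put $A_x=\nabla u(x)$. Choose $\delta_x>0$ for which the $\limsup$ in \eqref{sigma}, with $A=A_x$, is at most $\sigma(A_x)+\eps$. For all small $s>0$, the rhombus $V=x+R_s$ lies in $\Omega$ and satisfies
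\[
\sup_{y\in V}|u(y)-u(x)-A_x(y-x)|\le\frac{\delta_xs}2,\qquad
|V|\,\sigma(A_x)\le\int_V\sigma(\nabla u)+\eps|V| .
\]
By Vitali's theorem, finitely many disjoint rhombi $V_i=x_i+R_{s_i}$ of this kind cover $\Omega$ up to area $\eps$.

Put $r_i=\lfloor ns_i\rfloor-2$, and choose $z_i\in\Lambda$ within bounded distance of $nx_i$ such that $z_i+R_{r_i}\subset nV_i$. Let $\kappa\le\min_i\delta_{x_i}s_i/8$. For large $n$, every $f\in\F_n(u,\kappa)$ satisfies
\[
f(z_i+\cdot)-f(z_i)\in\F(A_{x_i},\delta_{x_i},r_i)\quad\text{for all }i .
\]
At most $C\eps n^2$ triangles of $D_n$ lie outside the rhombi $z_i+R_{r_i}$, and there are six possible gradients on each. The boundaries of these rhombi contain $O(n)$ edges. Therefore
\[
\limsup_{n\to\infty}\frac{\log Z(\F_n(u,\kappa))}{n^2}
\le\sum_i|V_i|(\sigma(A_{x_i})+\eps)+C\eps\le\Ent(u)+C\eps .
\]

\subsection{The lower bound in \eqref{local}}
Let $u\in\A$. Given $\eps\in(0,\eps_0)$, take $\delta$ and $r_0$ from Theorem \ref{glue}. Put $N=\lceil(1+\eps)n\rceil$ and $v=Nu(\cdot/N)$. For large $n$ we have $|v-nu(\cdot/n)|\le C\eps n$ on $n\Omega$. The foldings provided by Theorem \ref{glue} therefore belong to $\F_n(u,C\eps)$.

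\emph{Step 1: for every $\kappa>0$, the set $\F_n(u,\kappa)$ is nonempty for all large $n$.} By the definition of $\A$, we may assume that $u$ is $C^1$ with $\nabla u\in\K$. By Lemma \ref{uniform}, we can fix $r\ge r_0$ such that $\F(A,\delta/2,r)\neq\emptyset$ for all $A\in\K$. For large $n$, on each cell, $v$ is within $\delta r/2$ of an affine map with gradient in $\K$. Each cell thus has a folding within $\delta r$ of $v$. Theorem \ref{glue} gives $\F_n(u,C\eps)\ne\emptyset$, and $\eps$ is arbitrary.

\emph{Step 2: the entropy estimate.} For $s>0$, let $E$ be the set of points $x\in\Omega$ at which $u$ is differentiable, $\nabla u(x)\in\K$, and
\[
|u(y)-u(x)-\nabla u(x)(y-x)|\le\tfrac\delta8|y-x|\quad\text{for all }y\in\Omega\text{ with }|y-x|\le4s .
\]
Fix $s\le\eps^2$ so small that $|\Omega\setminus E|\le\eps$. We now take $r=\lfloor sn\rfloor$, with $n$ large. By Step 1 there is $g_0\in\F_N$ with $|g_0-v|\le\delta r$ on $N\Omega$.

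Let $Q=R_r+z$ be a cell contained in $(1+\eps)n\Omega$. If $Q$ does not meet $NE$, put $\G_Q=\{g_0|_Q\}$. Otherwise choose $y\in Q\cap NE$ such that $A=\nabla v(y)$ satisfies
\[
\sigma(A)\ge\sup_{Q\cap NE}\sigma(\nabla v)-\eps,
\]
and put
\[
\G_Q=\{v(y)+A(z-y)+g(\cdot-z):g\in\F(A,\delta/2,r)\}.
\]
Since $Q$ has diameter at most $4r\le4sN$, these foldings are within $\delta r$ of $v$. In both cases, \eqref{crude} and Lemma \ref{uniform} give
\[
\log Z(\G_Q)\ge\int_Q\sigma(\nabla v)-2\eps|Q|-C|Q\setminus NE| .
\]
The cells cover $N\Omega$ up to area $C\eps n^2$. Theorem \ref{glue} therefore yields
\[
\liminf_{n\to\infty}\frac{\log Z(\F_n(u,C\eps))}{n^2}\ge\Ent(u)-C\eps\log(1/\eps).
\]
This completes the proof of \eqref{local}.

\subsection{End of the proof of Theorem \ref{ldp}}
Every ball around $u$ contains a ball around each nearby point, so \eqref{local} implies that $\Ent$ is upper semicontinuous. It also gives the lower bound $\sup_U\Ent$ for the exponential weight of an open set $U\subset X$. A closed set $Y\subset X$ is compact, and covering it by finitely many small balls gives the upper bound $\max_Y\Ent$. Taking $U=Y=X$ gives the limit of $n^{-2}\log Z(\F_n)$. Dividing by $Z(\F_n)$ gives the large deviation principle.\hfill$\square$

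\section{Walls between paths and proof of Theorem \ref{glue}}\label{walls}

Let $\Lambda_0=\{\sum_an_ad_a:n\in\ZZ^3,\ \sum_an_a=0\}$. Call a folding \emph{normalized} if $f(x)-x\in\Lambda_0$ at every vertex. Since $d_a-d_b\in\Lambda_0$, it suffices to check this at one vertex. Every folding becomes normalized after adding a vector of length at most $1$.

A \emph{path} is a map $\gamma$ from an interval of $\ZZ$ to $\Lambda$ with $\gamma(k+1)-\gamma(k)=d_{w_k}$ for some colours $w_k$, which form its \emph{word}. It is \emph{$L$-mixed}, where $L\ge3$, if any $L$ consecutive letters contain all three colours.

Put $\nu=d_2-d_3$, a vector of $\Lambda_0$ orthogonal to $d_1$. A \emph{wall of width $T$ from $\gamma$ to $\gamma'$} is a folding $f$ of the infinite strip between $\RR d_1$ and $\RR d_1+T\nu$ such that
\[
f(kd_1)=\gamma(k),\qquad f(kd_1+T\nu)=\gamma'(k)
\]
wherever the right-hand sides are defined. Walls between paths indexed by $\ZZ$ can be stacked, and their widths add.

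\subsection{Construction of walls}

\begin{lemma}\label{swap}
Let $\gamma$ be a path indexed by $\ZZ$, and let $J\subset\ZZ$ be a possibly empty set of indices $k$ with $w_k\ne w_{k+1}$. Assume that for any $k<k'$ in $J$ the letters $w_{k+2},\dots,w_{k'-1}$ contain all three colours. Let $\gamma'$ be obtained by exchanging $w_k$ and $w_{k+1}$ for every $k\in J$, so that only the points $\gamma(k+1)$ move. Then there is a wall of width $1$ from $\gamma$ to $\gamma'$.
\end{lemma}

\begin{proof}
The middle line of the strip carries the vertices $m_k=kd_1-d_3=(k+1)d_1+d_2$. Let $s_k$ be the colour of the edge from $m_k$ to $kd_1$, and $t_k$ that of the edge from $(k+1)d_1$ to $m_k$. A folding of the lower half of the strip which extends $\gamma$ is the same as a choice of these colours such that
\begin{equation}\label{comb}
\{s_k,t_k,w_k\}=\{1,2,3\},\qquad t_k\ne s_{k+1}\qquad(k\in\ZZ).
\end{equation}
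Then $f(m_k)=\gamma(k)-d_{s_k}=\gamma(k+1)+d_{t_k}$. It suffices to find such foldings for $\gamma$ and $\gamma'$ which agree on the middle line, and to reflect the second one in that line.

Let $k\in J$ and $(w_k,w_{k+1})=(a,b)$, and let $c$ be the third colour. Take
\[
(s_k,t_k,s_{k+1},t_{k+1})=(c,b,a,c)\ \text{ for }\gamma,\qquad
(s_k,t_k,s_{k+1},t_{k+1})=(c,a,b,c)\ \text{ for }\gamma'.
\]
In both cases $f(m_k)=\gamma(k)-d_c$ and $f(m_{k+1})=\gamma(k+2)+d_c$. At all other positions we use the same colours for the two paths. It remains to solve \eqref{comb} there.

Let $k<k'$ be consecutive in $J$. Starting from $t_{k+1}=c$, let $\Theta_j$ be the set of values of $t_j$ attainable under \eqref{comb}. If $\Theta_{j-1}=\{c\}$ and $w_j\ne c$, then $\Theta_j=\{c\}$. If $\Theta_{j-1}=\{w_j\}$ or $|\Theta_{j-1}|=2$, then $|\Theta_j|=2$. Since $c$ occurs among $w_{k+2},\dots,w_{k'-1}$, we get $|\Theta_{k'-1}|=2$. So we can arrange that $t_{k'-1}\neq s_{k'}$.

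To the right of a last element of $J$, choose $s_j\notin\{t_{j-1},w_j\}$ step by step. To the left of a first element, choose $t_j\notin\{s_{j+1},w_j\}$ step by step. If $J$ is empty, do both from an arbitrary starting position.
\end{proof}

\begin{proposition}\label{wall}
Let $\gamma,\gamma'$ be $L$-mixed paths, defined on finite intervals $I,I'$ with $I\cap I'\ne\emptyset$. Assume that on $I\cap I'$ we have $\gamma-\gamma'\in\Lambda_0$ and $|\gamma-\gamma'|\le D$, where $D$ is an integer. Then for every integer $T\ge2500L^2(D+1)$ there is a wall of width $T$ from $\gamma$ to $\gamma'$.
\end{proposition}

\begin{proof}
Extend $\gamma$ over $I'\setminus I$ with the letters of $\gamma'$, and $\gamma'$ over $I\setminus I'$ with those of $\gamma$. Outside $I\cup I'$, extend both with the same periodic word $\dots123123\dots$. The hypotheses on $\gamma-\gamma'$ persist. Each new word consists of at most five $L$-mixed pieces, so it is $5L$-mixed. Lemma \ref{swap} with $J=\emptyset$ allows us to widen any wall. It is thus enough to construct a wall of width at most $100L^2(D+1)$ between two $L$-mixed paths indexed by $\ZZ$.

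\emph{Step 1: letters as particles.} Write $\gamma(k)=\sum_aN_a(k)d_a$, where the $N_a$ are integers and $N_a(k+1)-N_a(k)=\mathbf 1_{w_k=a}$. Do the same for $\gamma'$. As $\gamma-\gamma'\in\Lambda_0$, we can arrange that
\[
\sum_aN_a(k)=\sum_aN'_a(k)=k+k_0
\]
for a fixed integer $k_0$. For $n\in\ZZ^3$ with sum zero we have $|\sum n_ad_a|^2=\frac32\sum n_a^2$. Hence $|N_a-N_a'|\le D$.

For $m\in\ZZ$, let $p_a(m)$ be the index $k$ with $N_a(k)=m$ and $N_a(k+1)=m+1$. Define $p_a'(m)$ likewise. Since the paths are $L$-mixed,
\[
1\le p_a(m+1)-p_a(m)\le L,\qquad |p_a(m)-p'_a(m)|\le L(D+1),
\]
and the first inequalities also hold for $p'$.

Conversely, let $\xi_a(m)$ be distinct real numbers, increasing in $m$, at bounded distance from $p_a(m)$. We regard them as positions of coloured particles. Put $n_a(y)=\min\{m:\xi_a(m)\ge y\}$. The configuration $\xi$ defines a path, whose value at $k$ is $\sum_an_a(y)d_a$ for any $y$ with $\sum_an_a(y)=k+k_0$. Its word lists the colours of the particles from left to right. When two neighbouring particles of different colours cross, the path changes by one exchange of the type in Lemma \ref{swap}.

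\emph{Step 2: moving the particles.} Let $H=4L(D+1)$ and
\[
\xi^h_a(m)=p_a(m)+\frac hH\big(p'_a(m)-p_a(m)\big)+\frac a{4H},\qquad h=0,\dots,H .
\]
The last term ensures that particles of different colours never occupy the same position, even for different $h$. The configurations $\xi^0$ and $\xi^H$ define $\gamma$ and $\gamma'$.

In $\xi^h$, consecutive particles of one colour are at distance in $[1,L]$. Each particle moves by at most $1/4$ from $\xi^h$ to $\xi^{h+1}$. So these distances stay in $[\frac12,L+\frac12]$ in whatever order the particles are moved.

We move them in $3(2L+6)$ batches. A batch consists of the particles with a given colour $a$ and a given residue of $m$ modulo $2L+6$. A moving particle crosses none of its own colour, and at most one of each other colour. Perform simultaneously the first crossings of all particles in the batch, and then the second crossings.

The particles of a batch start at least $L+3$ apart, and each crossing takes place within $1/4$ of the starting position. Between two simultaneous crossings there is therefore an interval of length more than $L+\frac12$ free of the particles involved. It contains all three colours, so Lemma \ref{swap} applies to each of the two rounds. Stacking the walls gives a total width of at most
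\[
6(2L+6)H\le100L^2(D+1).\qedhere
\]
\end{proof}

By symmetry, the same result holds for strips parallel to $d_2$, with $\nu$ replaced by $\nu'=d_1-d_3$.

\subsection{A contraction with few creases}

\begin{lemma}\label{contract}
Let $\eps\in(0,1/3)$. There are a matrix $B$ with $|B|\le1$ and $|B-I|\le6\eps$, constants $K$ and $L$, and normalized foldings $G_z$ of the plane, $z\in\Lambda$, such that:
\begin{enumerate}
\item $|G_z(x)-Bx|\le K$ for all $x$ and $z$;
\item $G_z\circ\gamma$ is $L$-mixed for every path $\gamma$ and every $z$;
\item for every normalized folding $g$ of a bounded region there is $z$ such that $\nabla(G_z\circ g)=\nabla g$ on all but a proportion $12\eps$ of the triangles.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=1/\lceil1/\eps\rceil$. Let $G$ be the composition of three pleats fixing $0$, of slopes $P_1(s),P_2(s),P_3(s)$. Its slope $B=P_1(s)P_2(s)P_3(s)$ satisfies the stated bounds. Put $G_z(x)=G(x+z)-G(z)$. Then (i) holds, because $G(x)-Bx$ is bounded.

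Let $\Delta$ be the convex hull of $d_1,d_2,d_3$. The matrix $B$ is a convex combination of elements of $\SS$ in which $I,S_1,S_2,S_3$ have positive weights. Hence $B\Delta$ lies in the interior of $\Delta$. The mean of $L$ consecutive increments of $G_z\circ\gamma$ is within $2K/L$ of $B\Delta$, so it is interior to $\Delta$ when $L$ is large. Its barycentric coordinates are the frequencies of the three colours. This proves (ii).

Let $\theta$ be the proportion of triangles on which $\nabla G\ne I$. Every $\pi\neq I$ in $\SS$ has nonpositive trace, so $\tr B\le2(1-\theta)$. Hence $\theta\le|B-I|\le6\eps$. The $\Lambda$-translates of a given triangle make up half of all triangles. So on a given triangle we have $\nabla G_z\ne I$ for a proportion at most $12\eps$ of the $z$ in a period. Averaging over $z$ gives (iii).
\end{proof}

\subsection{Proof of Theorem \ref{glue}}
Take $B,K,L,G_z$ from Lemma \ref{contract}. Put
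\[
M=2500L^2,\qquad\delta=\frac{\eps^2}{32M^2},
\]
and choose $r_0\ge1/\eps$ with $\delta r_0\ge K+1$. For $r\ge r_0$ define
\[
T_1=M(\lceil4\delta r\rceil+1)\le6M\delta r,\qquad T_2=M(\lceil30M\delta r\rceil+1)\le32M^2\delta r .
\]
Thus $T_1,T_2\le\eps^2r$. The tiling $\Q_r$ consists of the cells
\[
Q_{ij}=R_r+2ir\,d_1+(2jr-iT_1)\,d_2,\qquad i,j\in\ZZ .
\]
We shall move $Q_{ij}$ to
\[
Q'_{ij}=Q_{ij}+iT_1\nu'+jT_2\nu ,
\]
and fill the gaps with walls.

A cell with centre $y$ is moved by at most $C\eps^2|y|$. Let $\mathcal I$ be the set of $(i,j)$ for which $Q'_{ij}$ meets the $20r$-neighbourhood of $n\Omega$. Since $r\le\eps^2n$, the corresponding cells $Q_{ij}$ lie within $C\eps^2n$ of $n\Omega$. They are therefore contained in $(1+\eps)n\Omega$ if $\eps_0$ is small. By convexity, for fixed $j$ the indices $i$ with $(i,j)\in\mathcal I$ form an interval.

Fix a family $(g_Q)\in\prod_Q\G_Q$. We construct a folding $f$ from it.

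\emph{Step 1: joining the cells into bands.} For $(i,j)\in\mathcal I$, normalize $g_{Q_{ij}}$ and compose it with a map $G_z$ given by Lemma \ref{contract}(iii). The result $g_{ij}$ is a normalized folding of $Q_{ij}$. Its sides are $L$-mixed, and
\begin{equation}\label{close}
|g_{ij}-Bv|\le\delta r+1+K\le2\delta r\quad\text{on }Q_{ij}.
\end{equation}
The cells $Q_{ij}$ and $Q_{i+1,j}$ share a segment parallel to $d_2$, on which the two foldings differ by at most $4\delta r$.

Translate each $Q_{ij}$, together with its folding, by $iT_1\nu'$. Since $\nu'=2d_1+d_2$, it becomes
\[
R_r+2i(r+T_1)\,d_1+2jr\,d_2 .
\]
The cells with a given $j$ now lie in the band $\{x_1d_1+x_2d_2:|x_2-2jr|\le r\}$. By Proposition \ref{wall}, consecutive cells can be joined by walls of width $T_1$, which we restrict to this band. We obtain a folding $g_j$ of a parallelogram. It is normalized, because $\nu'\in\Lambda_0$.

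\emph{Step 2: joining the bands.} The cells $Q_{ij}$ and $Q_{i,j+1}$ were moved by the same vector. By \eqref{close}, $g_j$ and $g_{j+1}$ differ by at most $4\delta r$ on the common sides of such cells. Both maps are $1$-Lipschitz, so they differ by at most $4\delta r+4T_1$ on the whole common boundary of the two parallelograms.

Compose each $g_j$ with a map $G_z$ given by Lemma \ref{contract}(iii). The sides parallel to $d_1$ become $L$-mixed, and the difference along a common boundary is now at most
\[
4\delta r+4T_1+2K\le30M\delta r .
\]
Translate the $j$-th parallelogram by $jT_2\nu$. Whenever two consecutive parallelograms had a common boundary, join them by a wall of width $T_2$, using Proposition \ref{wall}. Call the resulting map $F$.

If all indices were used, the moved cells and the two kinds of gaps would cover the plane. To define $F$ at a point of a gap, we need only two cells on opposite sides of it and within $10r$ of the point. By the choice of $\mathcal I$, the map $F$ is therefore defined on $D_n$. Put $f=F|_{D_n}-F(0)\in\F_n$.

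\emph{Step 3: the shape of $f$.} Let $(i,j)\in\mathcal I$, and let $y\in Q_{ij}$ be moved to $y'\in Q'_{ij}$. By \eqref{close} and Lemma \ref{contract},
\[
|F(y')-v(y)|\le|B^2v(y)-v(y)|+2\delta r+K\le C\eps n,\qquad|y'-y|\le C\eps^2n .
\]
Every point of $n\Omega$ is within $C\eps n$ of a moved cell contained in $n\Omega$, and $F$ and $v$ are $1$-Lipschitz on $n\Omega$. Hence $|F-v|\le C\eps n$ on $n\Omega$. As $v(0)=0$, the same estimate holds for $f$.

\emph{Step 4: the weight.} Among the cells contained in $(1+\eps)n\Omega$, those which are not moved into $D_n$ have total area at most $C\eps n^2$. So does the part of $D_n$ not covered by the others. Each of the two compositions changes the gradient on at most $C\eps n^2$ triangles. Consequently, with at most $C\eps n^2$ exceptions, the gradient of $g_Q$ on a triangle equals that of $f$ on the moved triangle.

The boundaries of the cells contain at most $Cn^2/r\le C\eps n^2$ edges. Thus
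\[
\Big|c(f)-\sum_Qc(g_Q)\Big|\le C\eps n^2 .
\]
Moreover, $f$ determines the family $(g_Q)$ once the exceptional triangles and the gradients on them are specified. There are at most $Cn^2$ triangles in all. So at most $\exp(C\eps\log(1/\eps)n^2)$ families give the same $f$. Summing over all families, we obtain
\[
\prod_QZ(\G_Q)\le e^{C\eps\log(1/\eps)n^2}\,Z\big(\{f\in\F_n:|f-v|\le C\eps n\text{ on }n\Omega\}\big),
\]
which is the assertion.\hfill$\square$

\end{document}
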